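\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\poly}{\operatorname{poly}}

\title{Tight Space Bounds for $\ell_p$ Subspace Sketches with $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a matrix $A$ with $d$ columns, a subspace sketch is a bit string from which $\|Ax\|_p$ can be estimated within a factor $1\pm\eps$, either for each $x$ or for all $x$ at once. For $p>2$, the known upper and lower bounds on its size differ by polynomial factors. We close these gaps up to polylogarithmic factors. If $p$ is not an even integer and $d\ge4\log_2(1/\eps)$, the optimal size is $d^{p/2}/\eps^2$ for each $x$, and $d^{p/2+1}/\eps^2$ for all $x$. If $p$ is an even integer, the two sizes are $\min\{d^{p/2}/\eps^2,\ d^{(p+1)/2}/\eps,\ d^p\}$ and $\min\{d^{p/2+1}/\eps,\ d^p\}$. Three of the four cases need a new sketch as well as a new lower bound.
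\end{abstract}

\section{Introduction}
Many computations use a large data matrix only through the norm that it induces. Formally, we are given a matrix $A$ with rows $a_1,\dots,a_n\in\R^d$, and we will later be asked for the value
\[
f_A(x)=\|Ax\|_p^p=\sum_{i=1}^n|\ip{a_i}{x}|^p
\]
at a query vector $x$. The cost of a candidate solution to an $\ell_p$ regression problem has this form. So does the $p$th moment of a point set in a given direction.

An estimate within a factor $1\pm\eps$ is usually good enough. Li, Wang and Woodruff \cite{LWW} asked how many bits must be stored to provide one, and called this the \emph{subspace sketch problem}. For $p>2$ the standard solution keeps $\tO(d^{p/2}/\eps^2)$ rescaled rows of $A$, which takes $\tO(d^{p/2+1}/\eps^2)$ bits. We determine the optimal number of bits for every $p>2$, up to polylogarithmic factors. It depends on whether $p$ is an even integer, and on whether the estimate must be correct for each query or for all queries together. Table~\ref{tab} gives the four answers. The lower bounds apply to arbitrary data structures.

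\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l}
 & Earlier lower bound & Earlier upper bound & This paper (tight)\\ \hline
For-Each, $p$ not even & $d^{p/2}+d\eps^{-2}$ & $u$ & $d^{p/2}\eps^{-2}$\\
For-All, $p$ not even & $d^{p/2+1}+d^2\eps^{-2}$ & $d^{p/2+1}\eps^{-2}$ & $d^{p/2+1}\eps^{-2}$\\
For-Each, $p$ even & $d^{p/2}$ & $\min\{u,d^p\}$ & $\min\{d^{p/2}\eps^{-2},d^{(p+1)/2}\eps^{-1},d^p\}$\\
For-All, $p$ even & $d^{p/2+1}$ & $\min\{d^{p/2+1}\eps^{-2},d^p\}$ & $\min\{d^{p/2+1}\eps^{-1},d^p\}$
\end{tabular}
\caption{Sketch sizes in bits for $p>2$, with polylogarithmic factors omitted. Here $u=\min\{d^{p/2}\eps^{-4+4/p},\,d^{p/2+1}\eps^{-2}\}$. The lower bounds in the first two rows assume $d=\Omega(\log(1/\eps))$.}
\label{tab}
\end{table}

\subsection{Motivation}
\noindent\textbf{Streaming and Communication.} The memory of an algorithm that reads the rows of $A$ once and then answers queries is a sketch. So is the message that the holder of $A$ sends to someone who holds $x$. Lower bounds on sketch size apply to both settings, and have been used to show that streaming algorithms have optimal dependence on $d$ \cite{WWXZ}.

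\medskip
\noindent\textbf{The Price of Accuracy.} Knowing the dependence on $d$ and on $\eps$ separately does not tell us whether the two costs add or multiply. The earlier bounds were consistent with a For-Each sketch of size $\tO(d^{p/2}+d/\eps^2)$. For even $p$ they were consistent with a sketch whose size hardly depends on $\eps$ at all. Our results rule out both possibilities.

\subsection{Other Prior Work}
Sampling rows after a change of density goes back to Lewis \cite{Lewis} and to Bourgain, Lindenstrauss and Milman \cite{BLM}; see also \cite{LT,CP}. Li, Wang and Woodruff \cite{LWW} proved that For-Each sketches need $\tOm(d/\eps^2)$ bits when $p$ is not even, which is tight for $p<2$. For $p>2$ and constant $\eps$, they showed that the For-Each and For-All complexities are $d^{p/2}$ and $d^{p/2+1}$, up to logarithmic factors. They observed that $\tO(d^p)$ bits give exact answers when $p$ is even, and asked what space even $p$ requires at small $\eps$.

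Combining row sampling with the frequency moment sketch of Ganguly and Woodruff \cite{GW}, as in \cite{LWW}, gives the upper bound $\tO(d^{p/2}\eps^{-4+4/p})$ in Table~\ref{tab}. The case $p=2$ is treated by Andoni et al.\ \cite{ACK}, and the case of constant $d$ by Li, Lin and Woodruff \cite{LLW}.

\paragraph{Related Work by Li \cite{Li}.} The closest recent result is Li's $\tOm(d^2/\eps^2)$ lower bound for For-All sketches when $p$ is not even, which was conjectured in \cite{LWW}. It is tight for $1\le p<2$ and leaves $p>2$ open. Li applies it to the dimension of embeddings into $\ell_p^N$. Our subject is the number of bits, and the sketches we construct are not embeddings.

\subsection{Notation and Problem Statements}
Throughout, $p>2$ is a fixed real number and $0<\eps\le1/3$. The letters $c$ and $C$ denote positive constants that depend only on $p$ and may change from line to line. We write $|x|$ for the Euclidean norm of a vector, and $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor. The notation $\tO$ hides powers of $\log(nd/\eps)$, while $\tOm$ hides only powers of $\log(d/\eps)$.

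As in \cite{LWW}, an input is an $n\times d$ integer matrix whose entries have $O(\log(nd))$ bits. A \emph{sketch} is a pair $(\cS,\cQ)$. The randomized algorithm $\cS$ maps an input to a bit string. The deterministic procedure $\cQ$ maps a bit string and a vector $x\in\R^d$ to a real number. Neither has a limit on its running time.

\begin{definition}[For-All sketches]
A sketch is a For-All sketch of accuracy $\eps$ if, for every input $A$,
\[
\Pr\big[\,|\cQ(\cS(A),x)-f_A(x)|\le\eps f_A(x)\text{ for all }x\in\R^d\,\big]\ge0.9 .
\]
\end{definition}

\begin{definition}[For-Each sketches]
A sketch is a For-Each sketch of accuracy $\eps$ if, for every input $A$ and every $x\in\R^d$,
\[
\Pr\big[\,|\cQ(\cS(A),x)-f_A(x)|\le\eps f_A(x)\,\big]\ge0.9 .
\]
\end{definition}

The \emph{size} $|\cS|$ is the largest number of bits that $\cS$ outputs. Estimating $\|Ax\|_p$ in place of $f_A(x)$ changes $\eps$ only by a constant factor.

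\subsection{Techniques}
The lower bounds use the encoding method that Liberty, Mitzenmacher, Thaler and Ullman \cite{LMTU} developed for itemset frequency sketches, building on work in differential privacy \cite{BUV,KRSU,De}. In their construction each row has a known part, which we call its \emph{tag}, and an arbitrary part, which we call its \emph{payload}. A For-All sketch supplies approximate inner products of an unknown vector with \emph{every} test vector, so any vector consistent with the answers is close to the true one. A spectral bound then turns the recovered vectors into information about the payloads. We follow this plan, and we also use their passage from For-All to For-Each lower bounds by taking medians.

There are two obstacles. The function $f_A$ is not linear in the payloads. Also, the error is relative, so the many rows that a query does not address must contribute little to $f_A$. We overcome both by reading the \emph{gradient} of $f_A$ in the payload coordinates. The gradient is linear in the payloads, and a random matrix makes the nonlinear remainder small in all directions at once. The result is an amplification lemma that gives $\Omega(d)$ bits for each large eigenvalue of a kernel matrix on the tags. We feed it nearly orthogonal tags, and then their tensor products with a hypercube. Both of these families were used separately in \cite{LWW}.

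The upper bounds combine classical tools. For general $p$ we apply the multilevel Monte Carlo method \cite{Heinrich,Giles} to small samples of rows. For even $p$ we approximate a tensor in Frobenius norm by Maurey's sampling argument \cite{Pisier}. We then compress the \emph{residual}, either greedily \cite{FK,FKKV} or by random projection \cite{AMS}. Each of the two stages has error proportional to the inverse square root of its size, and the errors multiply. This is why the dependence on $1/\eps$ becomes linear.

\section{Upper Bounds}
All of our sketches start from the following change of coordinates. We may discard zero rows and assume $A\neq0$. Put $\kappa=2^{p/2}d^{p/2-1}$.

\begin{lemma}\label{lem:lewis}
For every input $A$ there are vectors $b_1,\dots,b_n$ and a positive semidefinite matrix $G$, described by $O(d^2\log(nd))$ bits, such that for every $x$ the vector $z=G^{1/2}x$ satisfies
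\[
\ip{a_i}{x}=\ip{b_i}{z},\qquad \sum_i|b_i|^p\le d,\qquad |z|^p\le\kappa f_A(x).
\]
\end{lemma}
\begin{proof}
Lewis's theorem \cite{Lewis,CP} gives weights $w_i\in(0,1]$ with sum $\operatorname{rank}A$ such that $G_0=\sum_iw_i^{1-2/p}a_ia_i^{\top}$ satisfies $a_i^{\top}G_0^+a_i=w_i^{2/p}$. Round $w_i^{1-2/p}$ up to a multiple $w_i'$ of $1/n$, and let $G=\sum_iw_i'a_ia_i^\top$. Then $nG$ is an integer matrix with entries of $O(\log(nd))$ bits.

Let $b_i=(G^+)^{1/2}a_i$. The first claim holds because $a_i$ lies in the range of $G$. Since $G\succeq G_0$ and their ranges agree, $|b_i|^p\le w_i$, which gives the second claim. The third follows from H\"older's inequality:
\[
|z|^2=\sum_iw_i'\ip{a_i}{x}^2\le\|w'\|_{p/(p-2)}\|Ax\|_p^2\le(d^{1-2/p}+1)\|Ax\|_p^2.\qedhere
\]
\end{proof}

We write $q_i=|b_i|^p/\sum_j|b_j|^p$. The first sketch uses a known result as a subroutine.

\begin{fact}[\cite{GW}; see {\cite[Section 1]{LWW}}]\label{fact:gw}
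Integer $m\times d$ matrices with entries of magnitude at most $U$ have a For-Each sketch of accuracy $\delta$ and size $m^{1-2/p}d\,\delta^{-2}\poly\log(mdU/\delta)$.
\end{fact}

Let $k_i\ge0$ be the largest integer with $2^{-pk_i}\ge\max\{q_i,1/n\}$. A \emph{random row} equals $2^{k_i}a_i$ with probability $2^{-pk_i-p-1}$, and equals zero with the remaining probability. This is well defined because $2^{-pk_i}\le2^p(q_i+1/n)$. A \emph{batch} is a matrix $B$ of $m=\lceil d^{p/2}\rceil$ independent random rows. Its entries are integers of $O(\log(nd))$ bits. For a query $x$, put $X=2^{p+1}f_B(x)/m$.

\begin{definition}[\textsc{telescope}]
Let $J=\lceil\log_2(2/\eps)\rceil$. For each level $j\in[J]$, draw $n_j=\lceil C_1J4^{-j}\eps^{-2}\rceil$ independent batches, where $C_1$ is a large constant. For each batch at level $j$, store sketches from Fact~\ref{fact:gw} of accuracy $2^{-j}$ and, if $j>1$, of accuracy $2^{-(j-1)}$. Every sketch is repeated the same number $O(\log(1/\eps))$ of times and is queried by taking the median. This gives estimates $X_j$ and $X_{j-1}$ of $X$, where $X_0=0$. Answer a query by averaging $X_j-X_{j-1}$ over the batches at level $j$, and summing over $j$.
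\end{definition}

\begin{lemma}\label{lem:tele}
\textsc{telescope} is a For-Each sketch of accuracy $\eps$ and size $\tO(d^{p/2}/\eps^2)$.
\end{lemma}
\begin{proof}
We have $m^{1-2/p}d=O(d^{p/2})$ and $n_j4^j=O(J/\eps^2)$, which gives the size.

Fix $x$ and write $f=f_A(x)$. The contribution of one random row to $f_B(x)$ has mean $2^{-p-1}f$. It never exceeds $\max_i|b_i|^p|z|^p/q_i\le d\kappa f$. Since $d\kappa=O(m)$, we get $\E X=f$ and $\E X^2\le Cf^2$.

For the analysis, replace $X_j$ by $X$ whenever $j\ge1$ and $|X_j-X|>2^{-j}X$. There are $O(J/\eps^2)$ estimates, so with probability at least $0.99$ no replacement takes place. The modified $X_j$ has the same law at level $j$ as at level $j+1$. The expectation of the modified answer therefore telescopes to $\E X_J$, which is within $\eps f/2$ of $f$. Also $|X_j-X_{j-1}|\le3\cdot2^{-j}X$, so the variance of the modified answer is at most $\sum_jC4^{-j}f^2/n_j\le\eps^2f^2/100$. Chebyshev's inequality completes the proof.
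\end{proof}

\begin{lemma}[Medians]\label{lem:median}
A For-Each sketch $\cS$ of accuracy $\eps$ yields a For-All sketch of accuracy $3\eps$ and size $O(|\cS|\,d\log(d/\eps)+d^2\log(nd))$.
\end{lemma}
\begin{proof}
On the range of $G$, the norm $\nu(z)=(\sum_i|\ip{b_i}{z}|^p)^{1/p}$ lies between $\kappa^{-1/p}|z|$ and $d^{1/p}|z|$. These bounds differ by the factor $\sqrt{2d}$. Fix a $(c\eps/\sqrt d)$-net of the unit sphere of this range, determined by $G$ and of size at most $(Cd/\eps)^d$. Moving a unit vector to its nearest net point changes $\nu^p$ by a factor within $1\pm\eps$.

Store $G$ and $O(d\log(d/\eps))$ independent copies of $\cS(A)$. With probability at least $0.9$, the median answer is accurate at $(G^+)^{1/2}z'$ for every net point $z'$. Given $x$, return $0$ if $z=0$. Otherwise return $|z|^p$ times the median answer for the net point nearest to $z/|z|$.
\end{proof}

Now let $p$ be even. Then $f_A(x)=\ip{T}{z^{\otimes p}}$, where $T=\sum_ib_i^{\otimes p}$. Let $k$ be a parameter. Draw $k$ indices from the distribution $q$ and average the tensors $b_i^{\otimes p}/q_i$. Each has mean $T$ and Frobenius norm at most $d$, so some outcome is within $d/\sqrt k$ of $T$. Round its $k$ vectors and its scalar factor to precision $1/\poly(dk)$. This gives a tensor $T_1$, described by $O(kd\log(dk))$ bits, with
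\begin{equation}\label{eq:maurey}
\|T-T_1\|_F\le2d/\sqrt k .
\end{equation}

\begin{definition}[\textsc{peel}]
Store $G$ and $T_1$, and set $Z=T-T_1$. While some unit vector $y$ has $|\ip{Z}{y^{\otimes p}}|>2d/k$, record $y$ and $\gamma=\ip{Z}{y^{\otimes p}}$, and subtract $\gamma y^{\otimes p}$ from $Z$. Store the recorded pairs to precision $1/\poly(dk)$, and let $T_2$ be the sum of the rounded terms. Answer a query with $\ip{T_1+T_2}{z^{\otimes p}}$.
\end{definition}

\begin{definition}[\textsc{project}]
Store $G$ and $T_1$. Draw independent sign tensors $\xi_1,\dots,\xi_{kd}$, each with $4$-wise independent entries generated from an $O(\log d)$-bit seed. Store the seeds, and store $\gamma_t=\ip{T-T_1}{\xi_t}$ to precision $d^{-p/2}/k$. Answer a query with $\ip{T_1}{z^{\otimes p}}+\frac1{kd}\sum_t\gamma_t\ip{\xi_t}{z^{\otimes p}}$.
\end{definition}

\begin{lemma}\label{lem:even}
Let $p$ be even. With $k=\lceil3d\kappa/\eps\rceil$, \textsc{peel} is a For-All sketch of accuracy $\eps$ and size $\tO(d^{p/2+1}/\eps)$. With $k=\lceil10\sqrt d\,\kappa/\eps\rceil$, \textsc{project} is a For-Each sketch of accuracy $\eps$ and size $\tO(d^{(p+1)/2}/\eps)$.
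\end{lemma}
\begin{proof}
Each step of \textsc{peel} lowers $\|Z\|_F^2$ by $\gamma^2>4d^2/k^2$. By \eqref{eq:maurey} there are at most $k$ steps. After rounding, the error on any query is at most $(3d/k)|z|^p\le\eps f_A(x)$.

Before rounding, the answer of \textsc{project} is unbiased and has variance at most
\[
2\|T-T_1\|_F^2\,|z|^{2p}/(kd)\le8d\,|z|^{2p}/k^2 .
\]
Rounding adds an error of at most $|z|^p/k$. With probability at least $0.9$, the total error is thus at most $(10\sqrt d/k)|z|^p\le\eps f_A(x)$.

Both sketches take $\tO(kd+d^2)$ bits. Since $p\ge4$, the first term dominates.
\end{proof}

For even $p$ one can also store the integer tensor $\sum_ia_i^{\otimes p}$ exactly, in $\tO(d^p)$ bits. Together with Lemmas~\ref{lem:tele}, \ref{lem:median} and~\ref{lem:even}, this proves the following.

\begin{theorem}\label{thm:upper}
(a) For every $p>2$ there is a For-Each sketch of size $\tO(d^{p/2}/\eps^2)$ and a For-All sketch of size $\tO(d^{p/2+1}/\eps^2)$.

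\noindent(b) For every even $p>2$ there is a For-Each sketch of size $\tO(\min\{d^{p/2}/\eps^2,\,d^{(p+1)/2}/\eps,\,d^p\})$ and a For-All sketch of size $\tO(\min\{d^{p/2+1}/\eps,\,d^p\})$.
\end{theorem}

\section{Lower Bounds}
From now on we assume that $\eps\le\eps_0$, for a constant $\eps_0>0$ depending only on $p$, and that $n\ge d^{p/2}/\eps^2$. The hard inputs are sign matrices padded with zero rows and columns. Every sketch needs at least one bit, so we may ignore parameter ranges in which a claimed bound is $O(1)$.

\subsection{Overview of the Lower Bounds}
\paragraph{Resolving the complexity for even $p$.} The first two bounds hold for every $p>2$. When $p$ is even they match Theorem~\ref{thm:upper}(b), with no assumed relation between $d$ and $\eps$.

\begin{theorem}\label{thm:each}
Every For-Each sketch of accuracy $\eps$ has size $\Omega(\min\{d^{p/2}/\eps^2,\,d^{(p+1)/2}/\eps,\,d^p\})$.
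\end{theorem}

\begin{theorem}\label{thm:all}
Every For-All sketch of accuracy $\eps$ has size $\tOm(\min\{d^{p/2+1}/\eps,\,d^p\})$.
\end{theorem}

For illustration, take $p=4$. The For-Each complexity is $d^2/\eps^2$ down to $\eps=d^{-1/2}$, then $d^{5/2}/\eps$ down to $\eps=d^{-3/2}$, and then $d^4$. The For-All complexity is $d^3/\eps$ down to $\eps=1/d$, and then $d^4$.

\paragraph{Resolving the complexity for all other $p$.} When $f_A$ is not a polynomial, the quadratic dependence on $1/\eps$ cannot be avoided. The next two bounds match Theorem~\ref{thm:upper}(a).

\begin{theorem}\label{thm:allodd}
Suppose that $p$ is not an even integer and $d\ge4\log_2(1/\eps)$. Every For-All sketch of accuracy $\eps$ has size $\tOm(d^{p/2+1}/\eps^2)$.
\end{theorem}

\begin{theorem}\label{thm:eachodd}
Under the same assumptions, every For-Each sketch of accuracy $\eps$ has size $\tOm(d^{p/2}/\eps^2)$.
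\end{theorem}

Some lower bound on $d$ is necessary here, since for $d=2$ and $p=1$ there are already sketches of size $\tO(1/\eps)$ \cite{LWW}, and similar savings are known in every fixed dimension \cite{LLW}.

\subsection{A First Lower Bound: Proof of Theorem~\ref{thm:each}}
In the simplest argument, every query reads one bit of one payload.

\begin{proof}[Proof of Theorem~\ref{thm:each}]
Let $c_1$ be a small constant. Let $D$ be the largest power of two that is at most $d/2$, and let $r$ be the largest power of two that is at most $\min\{D,c_1/\eps^2\}$. Put
\[
N=\big\lfloor c_1\min\{D^p/r,\ D^{p/2}/(\eps\sqrt r)\}\big\rfloor .
\]
For $i\in[N]$ and $k\in[r]$, draw independent uniform sign vectors $\tau_i\in\{\pm1\}^D$ and $\xi_{ik}\in\{\pm1\}^{D/r}$. The decoder knows these vectors. We encode a uniformly random $\sigma\in\{\pm1\}^{N\times r}$ by the rows
\[
a_i=(\tau_i,\ \sigma_{i1}\xi_{i1},\dots,\sigma_{ir}\xi_{ir}).
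\]

To read $\sigma_{jk}$, use the query $x$ that equals $\tau_j/D$ on the tag coordinates, $(\sqrt r/D)\xi_{jk}$ on the $k$th payload block, and zero elsewhere. Then $\ip{a_j}{x}=1+\sigma_{jk}/\sqrt r$. Given $\tau_j$, $\xi_{jk}$ and $\sigma$, the values $W_i=\ip{a_i}{x}$ for $i\ne j$ are independent. They are Rademacher sums with a common, fixed law of variance $2/D$.

Let $\mu=\E\sum_{i\neq j}|W_i|^p$, a number known to the decoder. By the inequalities of Khintchine and Chebyshev, $\mu\le CND^{-p/2}$, and with probability at least $0.9$ the sum $\sum_{i\ne j}|W_i|^p$ is within $C\sqrt ND^{-p/2}$ of $\mu$. Hence, with probability at least $0.8$,
\[
\Big|\cQ(\cS(A),x)-\mu-\big(1+\sigma_{jk}/\sqrt r\big)^p\Big|\le C\sqrt ND^{-p/2}+C\eps(1+ND^{-p/2})\le C\sqrt{c_1/r}.
\]
For small $c_1$ the right side is less than $1/\sqrt r$. Now $(1+1/\sqrt r)^p\ge1+1/\sqrt r$ and $(1-1/\sqrt r)^p\le1-1/\sqrt r$. So the sign of $\cQ(\cS(A),x)-\mu-1$ is $\sigma_{jk}$.

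The bits of $\sigma$ are independent, and each is recovered with probability at least $0.8$. Fano's inequality gives $|\cS|=\Omega(Nr)$. Finally, $Nr=\Omega(\min\{d^p,\,d^{p/2}\sqrt r/\eps\})$ and $r=\Theta(\min\{d,\eps^{-2}\})$.
\end{proof}

\section{Lower Bound Proofs by Amplification}
\subsection{The For-All Case: Proofs of Theorems~\ref{thm:all} and~\ref{thm:allodd}}
\subsubsection{Informal Overview of the Proof}
Let row $i$ be $(\tau_i,g_i)$, where both parts are unit vectors in $\R^D$. Put $\psi(u)=\operatorname{sgn}(u)|u|^{p-1}$. At the query $(\tau_j,0)$, the gradient of $f_A$ in the payload coordinates is
\[
p\sum_i\psi(\ip{\tau_i}{\tau_j})\,g_i .
\]
A finite difference in a direction $z$ estimates the inner product of this gradient with $z$. One fixed direction sees only about a $D^{-1/2}$ fraction of its length. A For-All sketch is accurate in every direction, so it determines the whole gradient up to a small Euclidean error.

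Suppose that the tags form $D^{p/2}$ nearly orthogonal groups of size $t$. The rows in the group of $\tau_j$ contribute about $t$ to $f_A$. Each other row contributes about $D^{-p/2}$, so together they also contribute about $t$. The sketch therefore errs by about $\eps t$, while the gradient has length about $\sqrt t$. We can afford $t\approx1/\eps^2$. If the gradients can be inverted, we learn $D^{p/2}/\eps^2$ payloads of $D$ bits each. Inversion for groups this large requires that $\psi$ not be a polynomial. When it is one, we use unstructured tags and reach about $D^{p/2}/\eps$ payloads.

\subsubsection{Proof Details}
We use two standard results about independent uniform signs $s_1,\dots,s_N$.

\begin{fact}[Contraction, {\cite[Theorem 4.12]{LT}}]\label{fact:contr}
If $\varphi_1,\dots,\varphi_N$ are $1$-Lipschitz and vanish at $0$, and $Y\subset\R^N$ is bounded, then
$\E\sup_{y\in Y}|\sum_is_i\varphi_i(y_i)|^2\le4\,\E\sup_{y\in Y}|\sum_is_iy_i|^2$.
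\end{fact}

\begin{fact}[Convex concentration, \cite{Tal}]\label{fact:tal}
If $\Phi\colon\R^N\to\R$ is convex and $1$-Lipschitz, then $\Phi(s)$ differs from its median by more than $t$ with probability at most $4e^{-t^2/16}$.
\end{fact}

The following lemma says that no direction is strongly correlated with many random payloads. Its proof is a standard net argument, given in Appendix~\ref{app:heavy}.

\begin{lemma}\label{lem:heavy}
Let $g_1,\dots,g_N$ be independent and uniform in $\{\pm D^{-1/2}\}^D$, and suppose that
\begin{equation}\label{eq:theta}
\min\big\{1,\ 6\sqrt{\ln(4N)/D}\big\}\le\theta\le1 .
\end{equation}
With probability at least $0.99$, every $z$ with $|z|\le1$ satisfies $\sum_{i:\,|\ip{g_i}{z}|>\theta}\ip{g_i}{z}^2\le224$.
\end{lemma}

We can now prove the main lemma.

\begin{lemma}[Amplification]\label{lem:amp}
There is a constant $c_0=c_0(p)>0$ for which the following holds. Let $\tau_1,\dots,\tau_N\in\{\pm D^{-1/2}\}^D$, put $u_{ij}=\ip{\tau_i}{\tau_j}$, and let $\theta$ satisfy \eqref{eq:theta}. Suppose that, for every $j$,
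\[
\sum_i(|u_{ij}|+\theta)^p\le F,\qquad\sum_i(|u_{ij}|+\theta)^{2p-2}\le V^2 .
\]
Suppose also that the matrix $K=(\psi(u_{ij}))_{i,j}$ has at least $R$ eigenvalues of absolute value at least $\lambda$. If
\begin{equation}\label{eq:cond}
\eps\le c_0\,\frac{\lambda^2R}{NFV},
\end{equation}
then every For-All sketch of accuracy $\eps$ for $N\times2D$ sign matrices has size $\Omega(RD)$.
\end{lemma}

\begin{proof}
Draw $g_1,\dots,g_N$ as in Lemma~\ref{lem:heavy}, and let $g$ be the $N\times D$ matrix with these rows. Let $A$ have rows $\sqrt D(\tau_i,g_i)$. The terms $i=j$ show that $F,V\ge1$. Put $\eta=\sqrt{\eps F/V}$. Since $\lambda^2R\le\|K\|_F^2\le NV^2$, condition \eqref{eq:cond} gives $\eta\le1$.

For $|z|\le1$, write $t_i=\ip{g_i}{z}\in[-1,1]$ and
\[
h_j(z)=f_A\big(D^{-1/2}(\tau_j,\eta z)\big)=\sum_i|u_{ij}+\eta t_i|^p .
\]
A term with $|t_i|\le\theta$ is at most $(|u_{ij}|+\theta)^p$. Any other term is at most $2^p(|u_{ij}|^p+t_i^2)$. So on the event of Lemma~\ref{lem:heavy},
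\begin{equation}\label{eq:size}
h_j(z)\le CF\qquad\text{for all $j$ and all $|z|\le1$.}
\end{equation}

\medskip\noindent\textbf{Linearizing the answers.} Define the odd function
\[
\rho_{ij}(t)=|u_{ij}+\eta t|^p-|u_{ij}-\eta t|^p-2p\eta\,\psi(u_{ij})\,t .
\]
Writing $(Kg)_j$ for row $j$ of $Kg$, we have
\begin{equation}\label{eq:lin}
h_j(z)-h_j(-z)=2p\eta\,\ip{(Kg)_j}{z}+\sum_i\rho_{ij}(t_i).
\end{equation}
Since $\psi'(u)=(p-1)|u|^{p-2}$,
\begin{equation}\label{eq:der}
|\rho_{ij}'(t)|=p\eta\,\big|\psi(u_{ij}+\eta t)+\psi(u_{ij}-\eta t)-2\psi(u_{ij})\big|\le2p^2\eta^2\,|t|\,(|u_{ij}|+|t|)^{p-2}.
\end{equation}
Let $\bar t$ be the point of $[-\theta,\theta]$ nearest to $t$, and put $E_j=\sup_{|z|\le1}|\sum_i\rho_{ij}(\bar t_i)|$. By \eqref{eq:der}, we have $|\rho_{ij}(t)-\rho_{ij}(\bar t)|\le C\eta^2t^2$ for $\theta<|t|\le1$. So on the event of Lemma~\ref{lem:heavy},
\begin{equation}\label{eq:rem}
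\Big|\sum_i\rho_{ij}(t_i)\Big|\le E_j+C\eta^2\qquad\text{for all $j$ and all $|z|\le1$.}
\end{equation}

Again by \eqref{eq:der}, the map $t\mapsto\rho_{ij}(\bar t)$ is Lipschitz with constant $L_{ij}=2p^2\eta^2(|u_{ij}|+\theta)^{p-1}$. It is also odd. Replacing each $g_i$ by $s_ig_i$, for independent signs $s_i$, preserves the law of $g$ and multiplies the $i$th term in $E_j$ by $s_i$. Condition on $g$ and apply Fact~\ref{fact:contr} to the set of vectors $(L_{ij}t_i)_{i\le N}$. This gives
\[
\E E_j^2\le4\,\E\Big|\sum_is_iL_{ij}g_i\Big|^2=4\sum_iL_{ij}^2\le C\eta^4V^2 .
\]
By Markov's inequality, with probability at least $0.9$,
\begin{equation}\label{eq:E}
\sum_jE_j^2\le CN\eta^4V^2 .
\end{equation}

\medskip\noindent\textbf{Reconstructing the gradients.} With probability at least $0.79$, the event of Lemma~\ref{lem:heavy} holds, \eqref{eq:E} holds, and the sketch is accurate on all queries. Assume all three. Let $\hat\ell_j(z)$ be the estimate of $(h_j(z)-h_j(-z))/(2p\eta)$ obtained from two queries to the sketch. By \eqref{eq:size}, \eqref{eq:lin} and \eqref{eq:rem},
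\[
\sup_{|z|\le1}\big|\hat\ell_j(z)-\ip{(Kg)_j}{z}\big|\le\Delta_j:=C\big(\eps F/\eta+\eta+E_j/\eta\big).
\]
The decoder chooses a vector $\hat v_j$ minimizing $\sup_{|z|\le1}|\hat\ell_j(z)-\ip{\hat v_j}{z}|$. The true vector $(Kg)_j$ is a candidate, so the triangle inequality gives $|\hat v_j-(Kg)_j|\le2\Delta_j$. Let $\hat v$ be the matrix with rows $\hat v_j$. By \eqref{eq:E} and the choice of $\eta$,
\[
\|\hat v-Kg\|_F^2\le CN\big(\eps^2F^2/\eta^2+\eta^2V^2\big)=2CN\eps FV\le\lambda^2R/4,
\]
provided $c_0$ is small enough.

Let $\Pi$ be the orthogonal projection onto $R$ orthonormal eigenvectors of $K$ whose eigenvalues have absolute value at least $\lambda$. The matrix $W=K^+\Pi\hat v$ is determined by the stored string, and $\|W-\Pi g\|_F^2\le R/4$.

\medskip\noindent\textbf{Counting.} Fix any matrix $W$. The quantity $\Phi=\sqrt D\,\|\Pi g-W\|_F$ is a convex $1$-Lipschitz function of the sign matrix $\sqrt D g$, and $\E\Phi^2=RD+D\|W\|_F^2\ge RD$. By Fact~\ref{fact:tal}, the mean squared distance of $\Phi$ from its median is at most $64$. The median is therefore at least $\sqrt{RD}-8$. Applying Fact~\ref{fact:tal} again,
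\[
\Pr\big[\|\Pi g-W\|_F^2\le R/4\big]=\Pr\big[\Phi\le\sqrt{RD}/2\big]\le Ce^{-cRD}.
\]
The decoder has fewer than $2^{|\cS|+1}$ possible outputs. A union bound gives $0.79\le2^{|\cS|+1}Ce^{-cRD}$, and the lemma follows.
\end{proof}

It remains to choose the tags. The first family is nearly orthogonal.

\begin{lemma}\label{lem:tags}
Suppose that $\theta\ge2\sqrt{\ln(4M)/D}$ and $M\theta^{2p-2}\le1/8$. Then there are $w_1,\dots,w_M\in\{\pm D^{-1/2}\}^D$ with $|\ip{w_a}{w_b}|\le\theta$ for $a\ne b$, and the matrix $(\psi(\ip{w_a}{w_b}))_{a,b}$ has at least $M/2$ eigenvalues that are at least $1/2$.
\end{lemma}
\begin{proof}
Random vectors have the first property with positive probability, by Hoeffding's inequality and a union bound. The matrix then equals $I+Z$, with $\|Z\|_F^2\le M^2\theta^{2p-2}\le M/8$. So at most $M/2$ eigenvalues of $Z$ exceed $1/2$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
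We may assume that $d$ is large. Let $D=\lfloor d/2\rfloor$ and $\theta=C_1\sqrt{\ln d/d}\le1$, where $C_1$ is large enough that $\theta\ge6\sqrt{\ln(4d^p)/D}$. For a small constant $c_1$, put
\[
N=\big\lfloor c_1\min\{\theta^{-p}/\eps,\ \theta^{2-2p}\}\big\rfloor\le\min\{d^{p/2}/\eps,\ d^p\}.
\]
Take $N$ tags from Lemma~\ref{lem:tags}. The hypotheses of Lemma~\ref{lem:amp} hold with $\lambda=1/2$, $R=\lceil N/2\rceil$, $V=2^p$ and $F=2^p(1+c_1/\eps)$. Condition \eqref{eq:cond} follows from $\eps+c_1\le c_04^{-p}/8$, which holds for small $\eps_0$ and $c_1$. Hence
\[
|\cS|=\Omega(Nd)=\Omega\Big(d\cdot\min\big\{(d/\log d)^{p/2}/\eps,\ (d/\log d)^{p-1}\big\}\Big).\qedhere
\]
\end{proof}

The second family is a hypercube. The next lemma is the analogue for $\psi$ of the estimate that \cite{LWW} prove for $|u|^p$. We prove it in Appendix~\ref{app:cube}.

\begin{lemma}\label{lem:cube}
Suppose that $p$ is not an even integer, and let $m>p$ be an odd integer. The matrix $H$ with entries $\psi(\ip{v}{v'}/(2m))$, for $v,v'\in\{\pm1\}^{2m}$, has at least $4^m/(2\sqrt m)$ eigenvalues of absolute value at least $c\,2^mm^{1/2-p}$.
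\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:allodd}]
For a small constant $c_1$, let $m$ be the largest odd integer with $\eps\le c_12^{-m}m^{-2p}$. For small $\eps_0$ we have $p<m\le\log_2(1/\eps)$, and maximality gives $4^m\ge c\,\eps^{-2}m^{-4p}$. For a large constant $C_1$, put
\[
D_1=\lfloor d/(4m)\rfloor\ge1,\qquad\theta=\min\big\{1,\,C_1\sqrt{\ln d/D_1}\big\},\qquad M=\max\big\{1,\lfloor\theta^{-p}/8\rfloor\big\}.
\]
Then $c\,\theta^{-p}\le M\le d^{p/2}$ and $M\theta^{2p-2}\le M\theta^p\le1$. If $M>1$, then $\theta<1$ and $M\theta^p\le1/8$, so Lemma~\ref{lem:tags} gives vectors $w_1,\dots,w_M$ in dimension $D_1$. If $M=1$, its conclusions hold for any $w_1\in\{\pm D_1^{-1/2}\}^{D_1}$. Let $K_1$ be the matrix from that lemma.

Use the tags
\[
w_a\otimes v/\sqrt{2m},\qquad a\in[M],\quad v\in\{\pm1\}^{2m}.
\]
There are $N=M4^m\le d^{p/2}/\eps^2$ of them, in dimension $D=2mD_1\in[d/4,d/2]$. Since $\ln(4N)/D\le C\ln d/D_1$, condition \eqref{eq:theta} holds for large $C_1$.

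A given tag shares its index $a$ with $4^m$ tags, including itself. Its inner product with every other tag is at most $\theta$ in absolute value. We may therefore take $F=2^{p+1}4^m$ and $V=2^p2^m$. Because $\psi$ is multiplicative, $K=K_1\otimes H$. Lemmas~\ref{lem:tags} and~\ref{lem:cube} then allow $\lambda=c\,2^mm^{1/2-p}$ and $R\ge N/(4\sqrt m)$. Thus
\[
\frac{\lambda^2R}{NFV}\ge c\,2^{-m}m^{1/2-2p},
\]
and \eqref{eq:cond} holds for small $c_1$. Lemma~\ref{lem:amp} gives
\[
|\cS|=\Omega\Big(\frac{M4^md}{\sqrt m}\Big)=\Omega\bigg(\frac{d^{p/2+1}}{\eps^2\,(\log d)^{p/2}\,(\log(1/\eps))^{(9p+1)/2}}\bigg).\qedhere
\]
\end{proof}

\subsection{The For-Each Case: Proof of Theorem~\ref{thm:eachodd}}
\begin{proof}[Proof of Theorem~\ref{thm:eachodd}]
Restrict a For-Each sketch $\cS$ to matrices with entries in $\{-1,0,1\}$ and $\lceil d^{p/2}/\eps^2\rceil$ rows. Lemma~\ref{lem:median} turns it into a For-All sketch of accuracy $3\eps$ for these matrices. After decreasing $\eps_0$, Theorem~\ref{thm:allodd} gives
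\[
(|\cS|\,d+d^2)\log(d/\eps)=\tOm(d^{p/2+1}/\eps^2).
\]
Since $p>2$, the ratio $d^{p/2-1}/\eps^2$ is at least a fixed positive power of $d/\eps$. The term $d^2$ is therefore negligible once $d/\eps$ is large, and $|\cS|=\tOm(d^{p/2}/\eps^2)$.
\end{proof}

\section{Conclusion}
We determined the size of For-Each and For-All $\ell_p$ subspace sketches for $p>2$, up to polylogarithmic factors. Row sampling is an essentially optimal For-All sketch when $p$ is not an even integer. In the other three cases there are polynomially smaller sketches, and our lower bounds show that they are essentially optimal.

We have not tried to find the exact logarithmic factors, and Theorems~\ref{thm:allodd} and~\ref{thm:eachodd} do not cover $d<4\log_2(1/\eps)$. In addition, \textsc{peel} searches for a large value of a degree-$p$ form on the sphere, so we make no claim about its running time. It would be interesting to attain the same size in polynomial time.

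\begin{thebibliography}{99}\small
\bibitem{AMS} N. Alon, Y. Matias, and M. Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 58, 1999.
\bibitem{ACK} A. Andoni, J. Chen, R. Krauthgamer, B. Qin, D. P. Woodruff, and Q. Zhang. On sketching quadratic forms. In \emph{ITCS}, 2016.
\bibitem{BLM} J. Bourgain, J. Lindenstrauss, and V. Milman. Approximation of zonoids by zonotopes. \emph{Acta Math.}, 162, 1989.
\bibitem{BUV} M. Bun, J. Ullman, and S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. In \emph{STOC}, 2014.
\bibitem{CP} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. In \emph{STOC}, 2015.
\bibitem{De} A. De. Lower bounds in differential privacy. In \emph{TCC}, 2012.
\bibitem{FKKV} W. Fernandez de la Vega, R. Kannan, M. Karpinski, and S. Vempala. Tensor decomposition and approximation schemes for constraint satisfaction problems. In \emph{STOC}, 2005.
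\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19, 1999.
\bibitem{GW} S. Ganguly and D. P. Woodruff. High probability frequency moment sketches. In \emph{ICALP}, 2018.
\bibitem{Giles} M. B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.}, 56, 2008.
\bibitem{Heinrich} S. Heinrich. Multilevel Monte Carlo methods. In \emph{Large-Scale Scientific Computing}, 2001.
\bibitem{KRSU} S. P. Kasiviswanathan, M. Rudelson, A. Smith, and J. Ullman. The price of privately releasing contingency tables and the spectra of random matrices with correlated rows. In \emph{STOC}, 2010.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Lewis} D. R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.}, 63, 1978.
\bibitem{Li} Y. Li. A near-optimal lower bound for $\ell_p$-subspace embeddings, $1\le p<2$. arXiv:2608.14201, 2026.
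\bibitem{LLW} Y. Li, H. Lin, and D. P. Woodruff. The $\ell_p$-subspace sketch problem in small dimensions with applications to support vector machines. In \emph{SODA}, 2023.
\bibitem{LWW} Y. Li, R. Wang, and D. P. Woodruff. Tight bounds for the subspace sketch problem with applications. \emph{SIAM J. Comput.}, 50, 2021. arXiv:1904.05543.
\bibitem{LMTU} E. Liberty, M. Mitzenmacher, J. Thaler, and J. Ullman. Space lower bounds for itemset frequency sketches. In \emph{PODS}, 2016.
\bibitem{Pisier} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--81.
\bibitem{Tal} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81, 1995.
\bibitem{WWXZ} L. Wang, D. P. Woodruff, S. Xie, and S. Zhou. Space-optimal streaming algorithms via efficient encodings. arXiv:2611.40650, 2026.
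\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:heavy}}\label{app:heavy}
\begin{proof}
If $\theta=1$, the sum is empty. So assume that $\theta^2\ge36\ln(4N)/D$.

For a fixed unit vector $z$, the Rademacher sum $\sqrt D\ip{g_i}{z}$ satisfies $\E\exp(D\ip{g_i}{z}^2/4)\le\sqrt2$. Hence, for a set $I$ of $k$ indices,
\[
\Pr\Big[\sum_{i\in I}\ip{g_i}{z}^2>y_k\Big]\le2^{k/2}e^{-Dy_k/4},\qquad\text{where }\ y_k=\frac4D\big(k\ln(4N)+2D+5\big).
\]
Take a union bound over all nonempty $I$ and over a $\frac12$-net of the unit sphere with at most $5^D$ points. The total failure probability is at most $e^{-5}\sum_{k\ge1}(\sqrt2/4)^k<0.01$.

The operator norm of a matrix is at most twice its largest value on the net. So, outside the failure event, every $I$ and every $|z|\le1$ satisfy
\[
\sum_{i\in I}\ip{g_i}{z}^2\le4y_{|I|}\le112+16|I|\ln(4N)/D\le112+|I|\theta^2/2 .
\]
Apply this to $I=\{i:|\ip{g_i}{z}|>\theta\}$. The left side is at least $|I|\theta^2$, so it is at most $224$.
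\end{proof}

\section{Proof of Lemma~\ref{lem:cube}}\label{app:cube}
\begin{proof}
Since $p>2$ is not an even integer, there is an odd integer $k\ge1$ with $k<p-1<k+2$. Let $P$ be the Taylor polynomial of the sine function of degree $k$. The integral
\[
I_p=\int_0^\infty\big(\sin\omega-P(\omega)\big)\,\omega^{-p}\,d\omega
\]
converges absolutely, because the integrand is $O(\omega^{k+2-p})$ at zero and $O(\omega^{k-p})$ at infinity. The function $\sin\omega-P(\omega)$ has constant sign on $(0,\infty)$, as one sees by repeatedly integrating $\sin\omega<\omega$. Thus $I_p\ne0$. A change of variable shows that, for every real $t$,
\begin{equation}\label{eq:rep}
\psi(t)=\frac1{I_p}\int_0^\infty\big(\sin(\omega t)-P(\omega t)\big)\,\omega^{-p}\,d\omega .
\end{equation}

The matrix $H$ is a convolution on the group $\{\pm1\}^{2m}$. Its eigenvectors are the characters $\chi_S(v)=\prod_{i\in S}v_i$. For uniform $v$, write $t=\sum_iv_i$. The eigenvalue of $\chi_S$ is then
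\[
4^m(2m)^{1-p}\,\E[\psi(t)\chi_S(v)].
\]
Take $|S|=m$. There are $\binom{2m}{m}\ge4^m/(2\sqrt m)$ such sets. Since $m>k$, the character $\chi_S$ is orthogonal to $P(\omega t)$. Also $\E[e^{\mathrm i\omega t}\chi_S(v)]=(\mathrm i\sin\omega)^m\cos^m\omega$. Since $m$ is odd, it follows that $\E[\sin(\omega t)\chi_S(v)]=\pm2^{-m}\sin^m(2\omega)$, with a sign that depends only on $m$. By \eqref{eq:rep},
\[
\big|\E[\psi(t)\chi_S(v)]\big|=\frac{2^{p-1-m}}{|I_p|}\,\Big|\int_0^\infty\sin^m(\omega)\,\omega^{-p}\,d\omega\Big| .
\]
Split the integral at the multiples of $\pi$. The resulting alternating series has decreasing terms, so
\begin{align*}
\int_0^\infty\sin^m(\omega)\,\omega^{-p}\,d\omega
&\ge\int_0^\pi\sin^m(\omega)\big(\omega^{-p}-(\omega+\pi)^{-p}\big)\,d\omega\\
&\ge\big(\pi^{-p}-(2\pi)^{-p}\big)\int_0^\pi\sin^m(\omega)\,d\omega\ \ge\ c/\sqrt m .
\end{align*}
Each of these eigenvalues therefore has absolute value at least $c\,2^mm^{1/2-p}$.
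\end{proof}

\end{document}
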